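\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\medskip\noindent\emph{Proof: }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\mystrut}{\rule[-1.2ex]{0pt}{3.8ex}}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Paths}{\mathcal{P}}

\begin{document}
\title[Non-intersecting Forrester--Baxter paths]{Non-intersecting
Forrester--Baxter paths and the minimal models of the orthogonal and
symplectic $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Forrester--Baxter path description of the Virasoro minimal
models to the principal $W$-algebras of types $B_n$, $C_n$ and $D_n$.
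The paths consist of $n$ non-intersecting strands in an affine alcove, each
weighted against its own translate of one band structure.
We prove that the generating function of the paths of length $L$ is an
alternating sum, over an affine Weyl group, of products of $n$ Gaussian
polynomials, multiplied in some cases by a finite free fermion factor.
This gives positivity theorems for these alternating sums.
Letting $L\to\infty$, we obtain a cancellation-free formula for every
character of every minimal model of these types, unitary or not, apart from
two boundary families whose characters are infinite products.
In type $D_n$, and in one explicit range of levels in each of the types $B_n$
and $C_n$, the formula gives the character itself. At the other levels it
gives the character times at most one free fermion character.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Path descriptions of minimal model characters}

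The characters of minimal models are given by alternating sums.
Much of their combinatorial theory begins by replacing such a sum with a
count of weighted lattice paths, whose truncation to length $L$ yields a
polynomial with non-negative coefficients.
For the Virasoro algebra, the paths of Forrester and Baxter \cite{FB} do this
for all the minimal models $M(p,p')$.
Blondeau-Fournier, Mathieu and Welsh \cite{BMW} studied a second description,
by half-lattice paths, of the models $M(k,2k\pm1)$.
They treat both families at once by allowing $p$ to be a half-integer in the
Rocha-Caridi formula.

The Virasoro algebra is the first of the principal $W$-algebras, each of
which has a two-parameter family of minimal models.
In type $A$, path descriptions of the non-unitary models have long been known
\cite{Nak}. We know of none for the series $B_n$, $C_n$ and $D_n$.
The purpose of this paper is to provide them.
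The Rocha-Caridi formula with half-integer $p$ turns out to be the rank one
member of a family of series that contains all the characters concerned, and
we find paths for this family.

\subsection{The Forrester--Baxter identities}

Write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$ and $(q)_k=(q;q)_k$.
The Gaussian polynomial $\qbinom{L}{k}$ equals $(q)_L/((q)_k(q)_{L-k})$ if
$k\in\{0,1,\ldots,L\}$, and is zero otherwise.
For coprime $p<p'$, the finitized characters of $M(p,p')$ are
\begin{equation}\label{Eq:FB}
\sum_{j\in\ZZ}\left(
q^{j^2pp'+j(p'r-ps)}\qbinom{L}{\frac{L+s-a}2-p'j}
-q^{(jp+r)(jp'+s)}\qbinom{L}{\frac{L-s-a}2-p'j}\right).
\end{equation}
When $r=\lfloor pb/p'\rfloor+\half(a-b+1)$ with $b=a\pm1$ and $0<a,b,s<p'$,
this is the generating function of paths of length $L$ from height $s$ to
height $a$ that stay strictly between $0$ and $p'$ \cite{FB}.
We use the weighting of Foda, Lee, Pugai and Welsh \cite{FLPW}.
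There, the bands between consecutive heights are light or dark.
A vertex \emph{scores} if it is a turn followed by an edge in a light band, or
is straight and followed by an edge in a dark band.
It then contributes the number of earlier edges whose direction is opposite
to that of the edge just before it.

\subsection{Identities for the classical $W$-algebras}

For $\ell>0$, let $A_\ell\subset\mathbb R^n$ be the alcove defined by
$x_1>x_2>\cdots>x_n$ and one condition at each of two \emph{ends}:
\begin{equation}\label{Eq:Alcove}
\begin{array}{lll}
&\text{$B$ end}&\text{$D$ end}\\
\text{top:}&x_1<\ell&x_1+x_2<2\ell\\
\text{bottom:}\quad&x_n>0\qquad&x_{n-1}+x_n>0.
\end{array}
\end{equation}
Naming the top end first, we consider the types $DD$ ($n\ge3$), $DB$
($n\ge2$) and $BB$ ($n\ge1$), and set $g=2n-2$, $2n-1$ and $2n$ respectively.
The reflections in the walls of $A_\ell$ generate an affine Weyl group
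$W_\ell$, of type $\tilde D_n$, $\tilde B_n$ or $\tilde C_n$.
Each $w\in W_\ell$ is a signed permutation, of determinant $\det(w)$, followed
by a translation in $2\ell\ZZ^n$.

Fix positive $p\in\half\ZZ$ and $p'\in\ZZ$, and fix $\omega\in\{0,\half\}$.
A \emph{height vector} is an element of $\ZZ^n$ whose components have equal
parity. A \emph{label} is an element of $(\ZZ+\omega)^n$.
For a height vector $s\in A_{p'}$ and a label $r$, define
\begin{equation}\label{Eq:Chi}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty^n}\sum_{w\in W_{p'}}\det(w)\,
q^{Q(ws,r)-Q(s,r)},
\qquad Q(x,r)=\frac{|px-p'r|^2}{4pp'}.
\end{equation}
For $n=1$, this is the Rocha-Caridi formula.

Let $\mathfrak g$ be of type $B_n$, $C_n$ or $D_n$, with Coxeter number $h$
and dual Coxeter number $h^\vee$.
We consider the minimal models of its principal $W$-algebra at the levels
$k=-h^\vee+u/v$, where $u\ge h^\vee$ and $v\ge h$ are coprime, and $v$ is odd
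in types $B_n$ and $C_n$.
(Feigin--Frenkel duality \cite{FF} exchanges $B_n$ and $C_n$ and carries
the minimal models with even $v$ to these.)
Their irreducible characters are indexed by a weight $\lambda$ and a coweight
$\eta$, as recalled in Section~\ref{Sec:Limit}. We normalise them to have
leading term $1$.
The paths in the following theorem have $n$ non-intersecting strands.
They and their weights are defined in Section~\ref{Sec:Paths}.

\begin{theorem}\label{Thrm:Main}
Let $\chi$ be an irreducible character of one of these minimal models.
Exclude the boundary levels $\min(u,v)=2n-2$ in type $D_n$ and $u=2n-1$ in
type $B_n$.
In type $D_n$, exchange $(u,\lambda)$ and $(v,\eta)$ if necessary so that
$v<u$.
Then $\chi=\chi^{p,p'}_{r,s}$, with the data of Table~\textup{\ref{Tab:Main}},
and there is a height vector $a$ such that
\begin{equation}\label{Eq:Main}
F\,\chi=\lim_{\substack{L\to\infty\\ L\ \mathrm{even}}}\
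\sum_{\pi\in\Paths_L(s;a,r)}q^{\wt(\pi)}.
\end{equation}
\end{theorem}

\begin{table}[ht]
\caption{The five cases of Theorem~\ref{Thrm:Main}.}
\label{Tab:Main}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
\mystrut&$\mathfrak g$&range&type&$(p,p')$&$(r,s)$&$F$\\ \hline\hline
\mystrut(a)&$D_n$&$v<u$&$DD$&$(v/2,u)$&$(\eta,2\lambda)$&$1$\\ \hline
\mystrut(b)&$B_n$&$v\le2u-2n+1$&$DB$&$(v/2,u)$&$(\eta,2\lambda)$&$1$\\ \hline
\mystrut(c)&$B_n$&$v>2u-2n+1$&$DB$&$(u/2,v)$&$(\lambda,2\eta)$&
\begin{tabular}{c}$1$ if $\lambda\in\ZZ^n$,\\ else $2(-q;q)_\infty$\end{tabular}\\ \hline
\mystrut(d)&$C_n$&$v\ge u+n$&$BB$&$(u,v)$&$(\lambda,2\eta)$&$1$\\ \hline
\mystrut(e)&$C_n$&$v<u+n$&$BB$&$(v/2,2u)$&$(\eta,2\lambda)$&$2(-q;q)_\infty$\\ \hline
\end{tabular}
\end{center}
\end{table}

Theorem~\ref{Thrm:Main} is the limit of a polynomial identity,
Theorem~\ref{Thrm:Fin} below, which is the rank $n$ analogue of
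\eqref{Eq:FB} and requires no coprimality.

\subsection{Remarks on the structure of these identities}

(1). The $i$th strand is weighted against a band structure that is raised by
$2(n-i)$ relative to that of the lowest strand.
This shift is what makes colliding configurations cancel.

(2). At a $D$ end, weighting the strands separately does not always work.
When several strands are packed against the end, their weights must depend on
the direction of the outermost one.
This rule has no counterpart in rank one, and the vacuum characters in
case (a) already need it.

(3). At a $B$ end, a half-integer label prevents the usual cancellation.
One free fermion, living on the wall, restores it. This is the origin of $F$.

(4). The characters of the Lukyanov--Fateev series $WB_n$ \cite{LF} are series
\eqref{Eq:Chi} of type $DB$, with either value of $\omega$, times one free
fermion character. Theorem~\ref{Thrm:Inf} covers these whenever $2n-1<2p<p'$.
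Their fermion plays the role of the one in (3) when $\omega=\half$.

(5). Representation theory already shows that the characters have
non-negative coefficients. What is proved here is the combinatorial rule,
together with the positivity of the finitized characters.

\subsection{Relation to previous works}

The case $n=1$ with integer $p$ and $r$ is the theorem of Forrester and Baxter
\cite{FB}, equivalent to a theorem on partitions with prescribed hook
differences \cite{ABBBFV}. The bands and the weights of scoring vertices are
taken from \cite{FLPW}, and the use of half-integer $p$ from \cite{BMW}.

In type $A$, the non-unitary characters were obtained as configuration sums by
Nakanishi \cite{Nak}, and are also described by cylindric partitions
\cite{GK,FW}. For the orthogonal types, unitary coset characters were obtained
as configuration sums in \cite{DJKMO}, and bosonic formulas for
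level-restricted crystal paths were proved in \cite{SS}.

At $q=1$, and apart from the fermion factor, our polynomial identity is the
reflection principle of Gessel and Zeilberger \cite{GZ}, which Grabiner
\cite{Gra} worked out for these alcoves.
Krattenthaler \cite{Kra} counted non-intersecting paths, possibly bounded by a
line, by major index, a statistic closely related to ours when all bands are
light.

\subsection{Organization of the article}

Section~\ref{Sec:Paths} defines the paths and states the bosonic expression for
their generating function at finite length.
That expression is proved in Section~\ref{Sec:Proof}.
Section~\ref{Sec:Limit} takes the limit $L\to\infty$, proves
Theorem~\ref{Thrm:Main}, and gives a family of Rogers--Ramanujan-type
identities. Section~\ref{Sec:Diss} lists what remains open.

\section{Paths with $n$ strands}\label{Sec:Paths}

\subsection{Reduced coordinates}

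To a height vector $a$ and a label $r$ we attach the coordinates
\[
c_i=a_i-2(n-i),\qquad y_i=r_i-(n-i).
\]
Set $N=p'-2n+2$ and $M=p-n+1$, and define
\[
(c_-,\mu_-)=\begin{cases}(1,\half)&\text{bottom $B$,}\\(0,0)&\text{bottom $D$,}\end{cases}
\qquad
(c_+,\mu_+)=\begin{cases}(N-1,M-\half)&\text{top $B$,}\\(N,M)&\text{top $D$.}\end{cases}
\]
Since the components of $a$ have equal parity, $a\in A_{p'}$ if and only if
$c_1\ge\cdots\ge c_n$ and the following conditions on $c$ hold.
Likewise, $r\in A_p$ if and only if $y_1\ge\cdots\ge y_n$ and the conditions on
$y$ hold:
\begin{equation}\label{Eq:Reduced}
\begin{array}{lll}
&\text{$B$ end}&\text{$D$ end}\\
\text{top:}&c_1\le N-1,\quad y_1\le M-\half\qquad&c_1+c_2\le2N,\quad y_1+y_2\le2M\\
\text{bottom:}\quad&c_n\ge1,\quad y_n\ge\half&c_{n-1}+c_n\ge0,\quad y_{n-1}+y_n\ge0.
\end{array}
\end{equation}
At a $D$ end, the outermost strand may leave the interval $[c_-,c_+]$.
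We fold it back by setting $\bar c=-c$ if $c<0$, $\bar c=2N-c$ if $c>N$, and
$\bar c=c$ otherwise. For $a\in A_{p'}$, \eqref{Eq:Reduced} gives
\begin{equation}\label{Eq:Folded}
c_+\ge\bar c_1\ge\bar c_2\ge\cdots\ge\bar c_n\ge c_-.
\end{equation}

\subsection{Band structures}

We call the end $c_\pm$ \emph{degenerate} if $\mu_\pm\in\ZZ+\omega$.
Let $d\in\{0,1,2\}$ be the number of degenerate ends, and put
\[
K=c_+-c_-=p'-g,\qquad J=\mu_+-\mu_-=p-\half g.
\]
Note that $J-\half d\in\ZZ$. From now on, we assume that
\begin{equation}\label{Eq:Range}
K\ge1\qquad\text{and}\qquad \half d\le J\le K-\half d.
\end{equation}
In particular, \eqref{Eq:Range} holds whenever $0<J<K$.

A \emph{band structure} is a function $\mu$ on $\{c_-,c_-+1,\ldots,c_+\}$ with
\[
\mu(c_\pm)=\mu_\pm,\qquad
\mu(c)\in\ZZ+\omega+\half\ \text{ for }c_-<c<c_+,\qquad
0\le\mu(c+1)-\mu(c)\le1.
\]
The increment next to a degenerate end is necessarily $\half$.
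The other $K-d$ increments are $0$ (a light band) or $1$ (a dark band), and sum
to $J-\half d$. Thus \eqref{Eq:Range} ensures that band structures exist.
Fix any one of them.
Extend it by $\mu(-c)=-\mu(c)$ at a bottom $D$ end, and by
$\mu(2N-c)=2M-\mu(c)$ at a top $D$ end, for $c_-\le c\le c_+$.

A pair $(a,r)$ of a height vector and a label is \emph{admissible} if
$a\in A_{p'}$ and
\begin{equation}\label{Eq:Adm}
|y_i-\mu(c_i)|\le\half\qquad(1\le i\le n).
\end{equation}
If $\bar c_i$ is a degenerate end, this says that $y_i=\mu(c_i)$.
Otherwise it says that $y_i=\mu(c_i)\pm\half$.

\subsection{Path definition and weights}

Let $s\in A_{p'}$ be a height vector and let $(a,r)$ be admissible, with
$a_i\equiv s_i+L\pmod2$.
A path $\pi\in\Paths_L(s;a,r)$ is a sequence $s=a^0,a^1,\ldots,a^L=a$ of
height vectors in $A_{p'}$ such that the backward steps
\[
\eps^t=a^{t-1}-a^t\qquad(1\le t\le L)
\]
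lie in $\{\pm1\}^n$. Its $i$th strand is $(a^0_i,\ldots,a^L_i)$.
For each degenerate $B$ end, the path also carries a \emph{spin}
$\tau^t\in\{0,1\}$ at each time $1\le t\le L$ at which the strands are at odd
distance from the wall of that end. (The wall is at height $0$ or $p'$.)
These times depend only on $s$. We put
\[
F_L=\prod(1+q^{(t-1)/2}),
\]
with one factor for each spin. If no $B$ end is degenerate, there are no spins
and $F_L=1$.

Consider one time $t$, and drop the superscript $t$ from $\eps$, from $\tau$,
and from the reduced coordinates $c$ of $a^t$. Define
\begin{equation}\label{Eq:Mid}
m_i=n-i+\mu(c_i)+\kappa_i\ \in\ \ZZ+\omega+\half.
\end{equation}
The \emph{correction} $\kappa_i$ is zero unless $\bar c_i$ is a degenerate end.
In that case, it is given by Table~\ref{Tab:Corr} if $c_i=\bar c_i$, and by the
negative of the entry in that table if $c_i\ne\bar c_i$.

\begin{table}[ht]
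\caption{The corrections at a degenerate end.}
\label{Tab:Corr}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
\mystrut&$B$ end&$D$ end\\ \hline\hline
\mystrut$\bar c_i=c_+$&$\half-\tau$&$-\half$ if $i=1$,\quad$\half\eps_1$ if $i>1$\\ \hline
\mystrut$\bar c_i=c_-$&$\tau-\half$&$+\half$ if $i=n$,\quad$\half\eps_n$ if $i<n$\\ \hline
\end{tabular}
\end{center}
\end{table}

Writing $m^t$ for the vector \eqref{Eq:Mid} at time $t$, we label the edges of
the path by
\[
r^{t-1}=m^t+\half\eps^t\quad(1\le t\le L),\qquad r^L=r.
\]
The vertex $(t,i)$, with $1\le t\le L$, \emph{scores} if $r^{t-1}_i\ne r^t_i$.
Away from degenerate ends, this is exactly the rule of \cite{FLPW} quoted in the
introduction. The weight of the path is
\begin{equation}\label{Eq:Weight}
\wt(\pi)=\sum_{(t,i)\ \mathrm{scoring}}\frac{t+\eps^t_i(a^t_i-s_i)}2
\ +\ \sum_{\mathrm{spins}}\frac{(t-1)\tau^t}2.
\end{equation}
The contribution of a scoring vertex $(t,i)$ is a non-negative integer. It is
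the number of earlier edges of strand $i$ whose direction is opposite to that of
its $t$th edge.

\subsection{The bosonic expression}

For any height vector $a$ and label $r$, define
\begin{equation}\label{Eq:X}
X_L(a,r)=\sum_{w\in W_{p'}}\det(w)\,q^{Q(ws,r)-Q(s,r)}
\prod_{i=1}^n\qbinom{L}{\half(L+(ws)_i-a_i)}.
\end{equation}
The sum has finitely many non-zero terms, and for $n=1$ it is \eqref{Eq:FB}.
The next theorem is proved in Section~\ref{Sec:Proof}.

\begin{theorem}\label{Thrm:Fin}
Assume \eqref{Eq:Range}, and fix a band structure.
Let $s\in A_{p'}$ be a height vector, let $L\ge0$, and let $(a,r)$ be admissible
with $a_i\equiv s_i+L\pmod2$. Then
\begin{equation}\label{Eq:Fin}
F_L\,X_L(a,r)=\sum_{\pi\in\Paths_L(s;a,r)}q^{\wt(\pi)}.
\end{equation}
In particular, if no $B$ end is degenerate, as is always the case in type $DD$,
then $X_L(a,r)$ is a polynomial in $q$ with non-negative coefficients.
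\end{theorem}

As an example, take type $DD$ with $n=3$, $p=\frac52$, $p'=7$, $s=a=(4,2,0)$ and
$r=(2,1,0)$. The bottom end is degenerate, and
\[
X_2(a,r)=(1+q)^3-3q(1+q)=1+q^3.
\]
There are two paths, with $a^1=(5,3,-1)$ and $a^1=(5,3,1)$, of weights $0$ and
$3$. If the upper two strands were given a correction independent of $\eps_3$,
the result would be $q^2+q^3$ or $1+q$ instead.

\section{Proving the bosonic generating function}\label{Sec:Proof}

We show that the two sides of \eqref{Eq:Fin} satisfy the same recurrence in $L$.
Each Gaussian polynomial in \eqref{Eq:X} can be expanded by either of two Pascal
rules. The vector $m$ prescribes a choice of rules for which every term that
leaves the alcove vanishes.

\subsection{One step of a path}

\begin{lemma}\label{Lem:Step}
Let $(a,r)$ be admissible. Choose $\eps\in\{\pm1\}^n$ and values for the spins,
define $m$ by \eqref{Eq:Mid}, and put $a'=a+\eps$ and $r'=m+\half\eps$. Then:
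\begin{enumerate}
\item $\sigma_i:=2(m_i-r_i)$ equals $\pm1$. We have $r_i'=r_i+\sigma_i$ if
$\eps_i=\sigma_i$, and $r'_i=r_i$ otherwise.
\item If $a'\in A_{p'}$, then $(a',r')$ is admissible.
\item If $a'\notin A_{p'}$, then $a'$ lies on a wall of $A_{p'}$.
\item If $a'$ lies on a wall of $A_{p'}$ other than that of a degenerate $B$
end, then $r'$ lies on the corresponding wall of $A_p$.
\end{enumerate}
\end{lemma}

\Proof
(1) follows from the two cases noted after \eqref{Eq:Adm}, since
$\kappa_i=\pm\half$ in the first and $\kappa_i=0$ in the second.

For (2), write $\mu(c_i+\eps_i)-\mu(c_i)=\eps_i\delta$, where $0\le\delta\le1$.
Then
\[
y_i'-\mu(c_i+\eps_i)=\kappa_i+\eps_i(\half-\delta).
\]
If $\kappa_i\ne0$, then $\bar c_i$ is a degenerate end and $\delta=\half$.
So the right side always has absolute value at most $\half$.

(3) holds because $a$ satisfies each defining inequality that involves two
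coordinates with a margin of at least $2$, and each of the others with a margin
of at least $1$.

For (4), we take the walls in turn.

\emph{The wall $x_i=x_{i+1}$.}
Here $c_i=c_{i+1}$, $\eps_i=-1$ and $\eps_{i+1}=1$, so that
$r'_i-r'_{i+1}=\kappa_i-\kappa_{i+1}$.
The two corrections come from the same entry of Table~\ref{Tab:Corr}, with the
same sign, unless one of the strands is the outermost strand at a degenerate $D$
end. At the bottom, this means $i+1=n$ and $c_n=0$, and then
$\kappa_{n-1}=\half\eps_n=\half=\kappa_n$.
At the top, it means $i=1$ and $c_1=N$, and then
$\kappa_2=\half\eps_1=-\half=\kappa_1$. Hence $r'_i=r'_{i+1}$.

\emph{The wall $x_{n-1}+x_n=0$.}
Here $c_n=-c_{n-1}$ and $\eps_{n-1}=\eps_n=-1$. As $\mu(c_n)=-\mu(c_{n-1})$, we get
$r'_{n-1}+r'_n=\kappa_{n-1}+\kappa_n$.
If $c_{n-1}>0$, the two strands have the same folded position and exactly one of
them is folded. This position is not $c_-$, and neither strand is the first,
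since $n\ge3$. So the corrections are opposite.
If $c_{n-1}=0$, they are either both zero, or equal to $\half\eps_n=-\half$ and
$\half$. Hence $r'_{n-1}+r'_n=0$.

\emph{The wall $x_1+x_2=2p'$.}
Here $c_1+c_2=2N$ and $\eps_1=\eps_2=1$. As $\mu(c_1)+\mu(c_2)=2M$, we get
$r'_1+r'_2=2p+\kappa_1+\kappa_2$.
If $c_2<N$, the two strands again have the same folded position, with exactly one
of them folded. This position is not $c_+$. If it is $c_-$, then either the bottom
is a $B$ end, or $n\ge3$ and neither strand is the $n$th.
So the corrections are opposite.
If $c_2=N$, they are either both zero, or equal to $-\half$ and
$\half\eps_1=\half$. Hence $r'_1+r'_2=2p$.

\emph{The wall of a non-degenerate $B$ end.}
At the bottom, $c_n=1$ and $\eps_n=-1$, so $r'_n=\mu_--\half=0$.
At the top, $c_1=N-1$ and $\eps_1=1$, so $r'_1=n-1+\mu_++\half=p$.
\cqfd

\subsection{Antisymmetry}

For finitely supported functions $f_1,\ldots,f_n$ on $\ZZ$, put
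\[
\langle f_1,\ldots,f_n\rangle=\sum_{w\in W_{p'}}\det(w)\prod_{i=1}^nf_i\bigl((ws)_i\bigr).
\]
This is linear in each $f_i$. It vanishes if $\prod_if_i(x_i)$ is invariant under
the reflection $\rho$ in a wall of $A_{p'}$, because the terms for $w$ and $\rho w$
then cancel. For scalars $a$ and $r$, define the functions
\[
\psi_L^{a,r}(x)=q^{e(x,r)}\qbinom{L}{\half(L+x-a)},\qquad
e(x,r)=\frac{(px-p'r)^2}{4pp'},\qquad
\varphi^{a,r}_{L,i}=q^{-e(s_i,r)}\,\psi_L^{a,r}.
\]
With this notation, \eqref{Eq:X} reads
\begin{equation}\label{Eq:Bracket}
X_L(a,r)=\bigl\langle\varphi^{a_1,r_1}_{L,1},\ldots,\varphi^{a_n,r_n}_{L,n}\bigr\rangle.
\end{equation}
The symmetry $\qbinom Lk=\qbinom L{L-k}$ gives
\begin{equation}\label{Eq:Sym}
\psi_L^{a,r}(-x)=\psi_L^{-a,-r}(x),\qquad
\psi_L^{a,r}(2p'-x)=\psi_L^{2p'-a,\,2p-r}(x).
\end{equation}

\begin{lemma}\label{Lem:Vanish}
If $a$ lies on a wall of $A_{p'}$ and $r$ lies on the corresponding wall of $A_p$,
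then $X_L(a,r)=0$.
\end{lemma}

\Proof
By \eqref{Eq:Bracket}, $X_L(a,r)$ is a scalar multiple of
$\langle\psi_L^{a_1,r_1},\ldots,\psi_L^{a_n,r_n}\rangle$.
The product $\prod_i\psi_L^{a_i,r_i}(x_i)$ is invariant under the reflection in the
wall. This is clear for a wall $x_i=x_{i+1}$, and follows from \eqref{Eq:Sym} for the
others.
\cqfd

\subsection{Recurrences for one strand}

\begin{lemma}\label{Lem:Pascal}
For $L\ge1$ and $\sigma=\pm1$,
\begin{equation}\label{Eq:Pascal}
\varphi^{a,r}_{L,i}=\varphi^{a-\sigma,r}_{L-1,i}
+q^{\frac12(L+\sigma(a-s_i))}\,\varphi^{a+\sigma,r+\sigma}_{L-1,i}.
\end{equation}
\end{lemma}

\Proof
The two Pascal rules for Gaussian polynomials are the cases $\sigma=\pm1$ of
\[
\qbinom{L}{\half(L+x-a)}=\qbinom{L-1}{\half(L-1+x-a+\sigma)}
+q^{\frac12(L-\sigma(x-a))}\qbinom{L-1}{\half(L-1+x-a-\sigma)}.
\]
Multiply by $q^{e(x,r)-e(s_i,r)}$, and use
$e(x,r)-e(s_i,r)=e(x,r+\sigma)-e(s_i,r+\sigma)+\half\sigma(x-s_i)$.
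\cqfd

At a degenerate $B$ end, neither rule gives a vanishing term on the wall.
A combination of the two does.

\begin{lemma}\label{Lem:Wall}
Let $L\ge1$, and let $(i,a,r,\sigma)$ be $(n,1,\half,1)$ at a bottom $B$ end, or
$(1,p'-1,p-\half,-1)$ at a top $B$ end. Then, up to a function invariant under
the reflection in the wall of that end,
\begin{equation}\label{Eq:Wall}
\bigl(1+q^{\frac12(L-1)}\bigr)\varphi^{a,r}_{L,i}
\equiv\varphi^{a+\sigma,r}_{L-1,i}
+q^{\frac12(L-1)}\,q^{\frac12(L+\sigma(a-s_i))}\,\varphi^{a+\sigma,r+\sigma}_{L-1,i}.
\end{equation}
\end{lemma}

\Proof
At the bottom, the two cases of \eqref{Eq:Pascal} are
\begin{align*}
\varphi^{1,1/2}_{L,n}&=\varphi^{2,1/2}_{L-1,n}+q^{\frac12(L-1+s_n)}\varphi^{0,-1/2}_{L-1,n},\\
\varphi^{1,1/2}_{L,n}&=\varphi^{0,1/2}_{L-1,n}+q^{\frac12(L+1-s_n)}\varphi^{2,3/2}_{L-1,n}.
\end{align*}
Add $q^{(L-1)/2}$ times the second to the first.
Since $e(s_n,-\half)=e(s_n,\half)+\half s_n$, the two terms at height $0$ combine into
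\[
q^{\frac12(L-1)-e(s_n,1/2)}\bigl(\psi^{0,-1/2}_{L-1}+\psi^{0,1/2}_{L-1}\bigr),
\]
which is an even function by \eqref{Eq:Sym}.
The top case follows from the substitution
$(x,a,s_i,r)\mapsto(p'-x,p'-a,p'-s_i,p-r)$, which preserves $e$ and the Gaussian
polynomials.
\cqfd

\subsection{Proof of Theorem~\ref{Thrm:Fin}}

We use induction on $L$.
For $L=0$, the only non-zero terms of \eqref{Eq:X} have $ws=a$.
As $s$ and $a$ both lie in the open alcove, this forces $w=1$ and $a=s$.
Both sides of \eqref{Eq:Fin} are thus $\delta_{a,s}$.

Let $L\ge1$. The ratio $F_L/F_{L-1}$ has one factor $1+q^{(L-1)/2}$ for each spin
at time $L$. Call strand $n$ a \emph{leader} if the bottom end is degenerate and
$c_n=c_-$. Call strand $1$ a leader if the top end is degenerate and $c_1=c_+$.
By \eqref{Eq:Folded}, whenever some $\bar c_i$ is a degenerate end, that end has a
leader. No strand is at both ends, since $K\ge1$.
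We expand $(F_L/F_{L-1})X_L(a,r)$, written in the form \eqref{Eq:Bracket}, in two
stages.

First, we expand the leaders and the spin factors.
For a leader at a $D$ end, use \eqref{Eq:Pascal}, with $\sigma=1$ at the bottom and
$\sigma=-1$ at the top.
A leader at a $B$ end is at distance $1$ from the wall, so that end has a spin at
time $L$. Its label is $\half$ or $p-\half$, by admissibility.
We may therefore combine it with the spin factor and use \eqref{Eq:Wall}.
The invariant function contributes nothing to the bracket, and we assign $\tau=0$
and $\tau=1$ to the two terms on the right of \eqref{Eq:Wall}.
Write any other spin factor as $\sum_\tau q^{(L-1)\tau/2}$.

Each resulting term specifies all the spins at time $L$, and the steps $\eps_i$ of
the leaders. By Table~\ref{Tab:Corr}, it therefore specifies $m$, and hence all the
signs $\sigma_i$ of Lemma~\ref{Lem:Step}(1).
In each term, a leader has received the label $m_i+\half\eps_i$, and it has the factor
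$q^{(L+\eps_i(a_i-s_i))/2}$ exactly when its label has changed.

Second, in each of these terms, expand every other strand $i$ by \eqref{Eq:Pascal}
with $\sigma=\sigma_i$. By Lemma~\ref{Lem:Step}(1), the result is
\begin{equation}\label{Eq:Rec}
\frac{F_L}{F_{L-1}}\,X_L(a,r)=\sum_{\tau,\eps}q^{\Omega}\,X_{L-1}(a+\eps,r'),
\qquad r'=m+\half\eps,
\end{equation}
where
\[
\Omega=\sum_{i:\,r'_i\ne r_i}\frac{L+\eps_i(a_i-s_i)}2+\sum_{\text{spins at time }L}\frac{(L-1)\tau}2.
\]
The sum in \eqref{Eq:Rec} is over all values of the spins at time $L$, and all
$\eps\in\{\pm1\}^n$ for which $a+\eps$ is not on the wall of a degenerate $B$ end.

By Lemma~\ref{Lem:Step}(3,4) and Lemma~\ref{Lem:Vanish}, every term with
$a+\eps\notin A_{p'}$ is zero.
In every other term, $(a+\eps,r')$ is admissible by Lemma~\ref{Lem:Step}(2).
The induction hypothesis then identifies $F_{L-1}X_{L-1}(a+\eps,r')$ with the
generating function of $\Paths_{L-1}(s;a+\eps,r')$.
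Finally, a path in $\Paths_L(s;a,r)$ consists of a choice of $\eps^L=\eps$ and of the
spins at time $L$, together with a path in $\Paths_{L-1}(s;a+\eps,r')$.
By \eqref{Eq:Weight}, its weight exceeds that of the shorter path by $\Omega$.
So \eqref{Eq:Rec}, multiplied by $F_{L-1}$, is \eqref{Eq:Fin}.
\cqfd

\section{The infinite length limit and $W$-algebra characters}\label{Sec:Limit}

\subsection{The limit $L\to\infty$}

\begin{lemma}\label{Lem:End}
For each label $r\in A_p$, there is a height vector $a$, of either prescribed parity,
such that $(a,r)$ is admissible.
\end{lemma}

\Proof
For $y\in\ZZ+\omega$ with $\mu_-\le y\le\mu_+$, let $b$ be the least integer in
$[c_-,c_+-1]$ for which $\mu(b+1)\ge y$. Then $\mu(b)\le y\le\mu(b+1)$.
These two values of $\mu$ either differ by $\half$, or both lie in
$\ZZ+\omega+\half$ and differ by at most $1$. In either case, both are within $\half$
of $y$. Let $c(y)$ be whichever of $b$ and $b+1$ has the prescribed parity.
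This is a weakly increasing function of $y$, with values in $[c_-,c_+]$.

Put $c_i=c(y_i)$, except that $c_n=-c(-y_n)$ if $y_n<0$, and
$c_1=2N-c(2M-y_1)$ if $y_1>M$.
The conditions on $y$ in \eqref{Eq:Reduced} show that these are defined, and imply the
conditions on $c$. The inequalities \eqref{Eq:Adm} hold by construction.
\cqfd

\begin{theorem}\label{Thrm:Inf}
Assume \eqref{Eq:Range}. Let $r\in A_p$ be a label and $s\in A_{p'}$ a height vector.
Choose $a$ of the same parity as $s$ with $(a,r)$ admissible. Then, coefficient by
coefficient,
\[
F_\infty\,\chi^{p,p'}_{r,s}=\lim_{\substack{L\to\infty\\ L\ \mathrm{even}}}\
\sum_{\pi\in\Paths_L(s;a,r)}q^{\wt(\pi)}.
\]
Here $F_\infty$ has one factor for each degenerate $B$ end. The factor is
$2(-q;q)_\infty$ if $s$ is at even distance from the wall of that end, and
$(-q^{1/2};q)_\infty$ otherwise.
\end{theorem}

\Proof
Only finitely many $w$ have $Q(ws,r)$ below a given bound.
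For each $w$, every Gaussian polynomial in \eqref{Eq:X} tends to $1/(q)_\infty$.
Hence $X_L(a,r)\to\chi^{p,p'}_{r,s}$.
The spins of an end occur at the odd times if $s$ is at even distance from its wall,
and at the even times otherwise. So $F_L\to F_\infty$, and the result follows from
Theorem~\ref{Thrm:Fin}.
\cqfd

\subsection{Proof of Theorem~\ref{Thrm:Main}}

We use the following result of \cite{FKW,Ara07,Ara15}.
Let $\vartheta$ be the highest root of $\mathfrak g$. Normalise the invariant form by
$\|\vartheta\|^2=2$, and use it to identify coweights with weights.
At the levels under consideration, every irreducible character is, up to a power of $q$,
\begin{equation}\label{Eq:FKW}
\frac1{(q)_\infty^n}\sum_w\det(w)\,q^{\|v\,w\lambda-u\eta\|^2/2uv}.
\end{equation}
Here $\lambda$ is a regular dominant integral weight with
$\langle\lambda,\vartheta^\vee\rangle<u$, and $\eta$ is a regular dominant integral
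coweight with $\langle\vartheta,\eta\rangle<v$.
The sum is over the semidirect product of the Weyl group with $u$ times the coroot
lattice.

In the standard coordinates, $\lambda$ and $\eta$ lie in $\ZZ^n\cup(\ZZ+\half)^n$, with
$\eta\in\ZZ^n$ for $B_n$ and $\lambda\in\ZZ^n$ for $C_n$.
For $B_n$ and $D_n$ the form is the standard one. For $C_n$ it is half the standard one,
and the coweight $\eta$ is identified with the weight $2\eta$.
Thus \eqref{Eq:FKW} is
\begin{equation}\label{Eq:Scaled}
\frac1{(q)_\infty^n}\sum_{w\in W_1}\det(w)\,q^{\frac14P|w\xi-\zeta|^2},
\qquad
(P,\xi,\zeta)=\begin{cases}
(\half uv,\ 2\lambda/u,\ 2\eta/v)&\text{for $B_n$, $D_n$,}\\
(uv,\ \lambda/u,\ 2\eta/v)&\text{for $C_n$,}
\end{cases}
\end{equation}
with $\xi,\zeta\in A_1$, and with the types given in Table~\ref{Tab:Main}.
Since $W_1$ acts by isometries, \eqref{Eq:Scaled} is symmetric in $\xi$ and $\zeta$.
Up to a power of $q$, the series \eqref{Eq:Chi} is the same sum with $P=pp'$ and
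$\{\xi,\zeta\}=\{s/p',r/p\}$.
Each row of Table~\ref{Tab:Main} matches these data, so $\chi=\chi^{p,p'}_{r,s}$.

It remains to check \eqref{Eq:Range} and to identify $F_\infty$.
\begin{enumerate}
\item[(a)] $J=\half(v-g)>0$ and $K=u-g>2J$. There is no $B$ end.
\item[(b)] Here $\omega=0$ and $v$ is odd, so $d=0$. We have $J=\half(v-g)\ge1$ and
$K=u-g$. The condition $J\le K$ is the stated range.
\item[(c)] $J=\half(u-g)>0$ and $K=v-g>4J$. The $B$ end is degenerate exactly when
$\lambda\notin\ZZ^n$, and $s=2\eta$ is even.
\item[(d)] Here $\omega=0$ and $p\in\ZZ$, so $d=0$. We have $J=u-n\ge1$ and $K=v-2n$.
The condition $J\le K$ is the stated range.
\item[(e)] $J=\half v-n>0$ and $K=2(u-n)>J$. As $J\notin\ZZ$, exactly one end is
degenerate. Both $s$ and $p'$ are even.
\end{enumerate}
In each case, Theorem~\ref{Thrm:Inf} applies and $F_\infty=F$.
\cqfd

\subsection{Rogers--Ramanujan-type identities}

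The simplest band structure occurs in type $DB$ with $p=n$ and $\omega=0$.
Then $J=\half$, only the top end is degenerate, and there is no dark band.
Away from the top end, the scoring vertices are simply the peaks and valleys of the
strands. Write $\Theta(x;z)=(x;z)_\infty(z/x;z)_\infty$.

\begin{corollary}\label{Cor:RR}
In type $DB$, let $p=n$, $p'\ge2n$ and $r=(n,n-1,\ldots,1)$.
For each height vector $s\in A_{p'}$, the limit of the path generating functions in
Theorem~\textup{\ref{Thrm:Inf}} is
\[
\frac{(z;z)_\infty^{n-1}(z^2;z^2)_\infty}{(q)_\infty^n}
\prod_{i=1}^n\Theta(q^{s_i};z^2)
\prod_{i<j}\Theta(q^{(s_i-s_j)/2};z)\,\Theta(q^{(s_i+s_j)/2};z),
\qquad z=q^{p'}.
\]
\end{corollary}

\Proof
Condition \eqref{Eq:Range} holds and $F_\infty=1$.
By the symmetry of \eqref{Eq:Scaled}, the sum in \eqref{Eq:Chi} equals
\[
\sum_{w\in W_n}\det(w)\,z^{(|wr|^2-|r|^2)/4n}\,q^{\frac12s\cdot(r-wr)}.
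\]
This is the sum side of the denominator identity of $A^{(2)}_{2n-1}$ \cite{Kac}, with
$e^{-\delta}=z$ and $e^{-\epsilon_i}=q^{s_i/2}$.
The real roots of that algebra are $\pm\epsilon_i\pm\epsilon_j+k\delta$ and
$\pm2\epsilon_i+2k\delta$. The imaginary root $k\delta$ has multiplicity $n$ for even $k$
and $n-1$ for odd $k$. The product side is therefore the one stated.
\cqfd

For example, take $n=2$, $p'=4$ and $s=a=(4,2)$.
At each odd time $2j-1$, a path visits either $(5,1)$, at no cost, or $(3,1)$, at the cost
$4j-2$. The limit is $(-q^2;q^4)_\infty$, in agreement with the corollary.

\section{Discussion}\label{Sec:Diss}

Theorem~\ref{Thrm:Main} leaves three gaps in the path description of the principal minimal
models.

First, the boundary levels that it excludes have $J=0$ and at least one degenerate end, so
no band structure exists. At these levels the characters factorise by the denominator
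identities, but we have no paths for them.

Second, we have not removed the factor $F$ in cases (c) and (e).
For $n=1$, the series $\chi^{t,2t+1}_{r,2a}$ of \cite{BMW} with $t\in\ZZ+\half$ has a
degenerate $B$ end, and half-lattice paths describe it with no spins.
An $n$-strand version of those paths might do the same in higher rank.

Third, the exceptional types are not covered. Our argument needs a Weyl group that acts by
signed permutations, so that a product of one-strand functions can be antisymmetrised.

Finally, the weights \eqref{Eq:Weight} were designed to satisfy the recurrence
\eqref{Eq:Rec}. We have not derived them from a solvable face model, nor have we converted
the path sums into fermionic multiple sums. The transforms of \cite{FLPW,BMW} achieve the
latter for one strand, and it is natural to ask for versions that act on all the strands at
once.

\end{document}
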